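\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Restrictions of eigenfunctions to self-similar sets]
{Sharp restriction estimates for eigenfunctions on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact Riemannian surface and let $\mu$ be the image in $M$ of a homogeneous self-similar measure with irrational rotation and exponential separation. For every $p\ge2$ we find the sharp growth exponent of the $L^p(\mu)$ norms of Laplace eigenfunctions. If $\mu$ has dimension at least one, every normalized eigenfunction has $L^2(\mu)$ norm $O(\la^\e)$. For dimensions strictly between $1/2$ and $2$ and small $p$, our bounds are a power smaller than those of Eswarathasan--Pramanik and Gao--Miao--Xi. The result extends to manifolds of any dimension $n$.

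We also prove a quantum ergodic restriction theorem for every measure of dimension greater than $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how large a Laplace eigenfunction can be on a self-similar set with irrational rotations.

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge2$, and $P=\sqrt{-\Delta_g}$. We write $e_\la$ for a function with
\[
Pe_\la=\la e_\la,\qquad \|e_\la\|_{L^2(M)}=1,\qquad \la\ge1 .
\]
Sogge \cite{Sog88} proved that for $2\le p\le\infty$,
\begin{equation}\label{eq:sogge}
\|e_\la\|_{L^p(M)}\lesssim\la^{\sigma(p)},\qquad
\sigma(p)=\max\{\tfrac{n-1}2(\tfrac12-\tfrac1p),\ \tfrac{n-1}2-\tfrac np\},
\end{equation}
and Burq, G\'erard and Tzvetkov \cite{BGT07} found the corresponding bounds on submanifolds. On the round sphere, the two exponents in \eqref{eq:sogge} are attained by the highest weight harmonics and by the zonal harmonics.

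Restrictions to fractal sets were taken up by Eswarathasan and Pramanik \cite{EP22}. We say that a measure $\mu$ \emph{has dimension $\alpha$} if $\mu(B(x,r))\lesssim r^\alpha$ for all $x$ and $r$. The first part of the next theorem is from \cite{EP22}, and the second is due to Gao, Miao and Xi \cite{GMX24}.

\begin{theorem}[\cite{EP22,GMX24}]\label{thm:known}
Let $\mu$ be a probability measure of dimension $\alpha$ on $M$, and let $2\le p\le\infty$. Then $\|e_\la\|_{L^p(\mu)}\lesssim_\e\la^{\gamma+\e}$ with
\[
\gamma=\max\{\tfrac{n-1}4,\ \tfrac{n-1}2-\tfrac\alpha p\}.
\]
If $n=2$ and $\alpha>1$, one may take $\gamma=\max\{\frac14-\frac{\alpha-1}{2p},\ \frac12-\frac\alpha p\}$.
\end{theorem}

For large $p$, zonal harmonics show that Theorem~\ref{thm:known} is sharp for each Ahlfors regular measure on the sphere. The range $p<4\alpha/(n-1)$ was left open in \cite{EP22}. For surfaces, \cite{GMX24} gives the best exponent that is valid for all measures of dimension $\alpha$ at once, but the extremal measures for small $p$ are aligned with a geodesic. This leaves the problem of finding the exponent of a \emph{given} fractal measure when $p$ is small, and in particular when $p=2$. We solve it for a classical family of self-similar measures.

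\subsection{Sharp bounds for self-similar measures}
Let $\nu$ be a compactly supported probability measure on $\R^n$. A \emph{copy of $\nu$ in $M$} is a measure $\mu=\Phi_*\nu$, where $\Phi$ is a $C^1$ diffeomorphism from a neighborhood of $\supp\nu$ onto an open subset of $M$.

Given contracting similarities $f_1,\dots,f_m$ of $\R^n$, with $m\geq2$, and positive weights $\omega_1,\dots,\omega_m$ of sum $1$, the associated \emph{self-similar measure} is the unique probability measure with $\nu=\sum_i\omega_i(f_i)_*\nu$. For a word $w=i_1\cdots i_k$ we put $f_w=f_{i_1}\circ\dots\circ f_{i_k}$. Our main theorem concerns homogeneous systems
\[
f_i(x)=cOx+a_i,\qquad 0<c<1,\quad O\in\mathrm O(n),
\]
with the following two properties.
\begin{enumerate}
\item[(H1)] The complex eigenvalues of $O$ are distinct, and the closed group generated by $O$ is connected.
\item[(H2)] For the orthogonal projection $\pi$ onto any minimal nonzero $O$-invariant subspace there is $R>0$ such that, for infinitely many $k$, we have $|\pi f_w(0)-\pi f_{w'}(0)|\ge c^{Rk}$ for all distinct words $w,w'$ of length $k$.
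\end{enumerate}
When $n=2$, (H1) says that $O$ is an irrational rotation. In that case (H2) is the exponential separation condition, which follows from the open set condition. We set
\begin{equation}\label{eq:alpha}
\alpha=\min\Big\{n,\ \frac{\log\max_i\omega_i}{\log c}\Big\}.
\end{equation}
For equal weights and under the open set condition, $\nu$ is the normalized $\alpha$-dimensional Hausdorff measure on the attractor.

\begin{theorem}\label{thm:main}
Let $\nu$ be a homogeneous self-similar measure satisfying {\rm(H1)} and {\rm(H2)}, and let $\mu$ be a copy of $\nu$ in $M$. For $2\le p\le\infty$ and $\e>0$,
\begin{equation}\label{eq:main}
\|e_\la\|_{L^p(\mu)}\lesssim_\e\la^{\delta(\alpha,p)+\e},\qquad
\delta(\alpha,p)=\max\{\tfrac{n-1}2(\tfrac12-\tfrac1p),\ \tfrac{n-1}2-\tfrac\alpha p\}.
\end{equation}
The exponent is sharp for every such measure on the round sphere: if $M=S^n$, each eigenspace contains an $e_\la$ with $\|e_\la\|_{L^p(\mu)}\gtrsim\la^{\delta(\alpha,p)}$.
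\end{theorem}

In particular, $\|e_\la\|_{L^2(\mu)}\lesssim_\e\la^\e$ whenever $\alpha\ge n-1$, with no assumption on the geometry of $M$. On surfaces, \eqref{eq:main} improves Theorem~\ref{thm:known} by a power of $\la$ for all $\frac12<\alpha<2$ and $2\le p<\min\{4\alpha,2\alpha+2\}$.

As an example, take the four maps $z\mapsto\frac13e^{i\theta}z\pm1\pm i$ of the complex plane, with equal weights. Here $\alpha=\log4/\log3$, and Theorem~\ref{thm:known} bounds the $L^2(\mu)$ norm by $\la^{(2-\alpha)/4+\e}$. If $\theta/\pi$ is irrational, Theorem~\ref{thm:main} gives $\la^\e$. If $\theta=0$, the attractor is the product of two Cantor sets, and the norm can be as large as $\la^{(2-\alpha)/8}$ by Corollary~\ref{cor:all} below. So some assumption on the rotation is needed.

Theorem~\ref{thm:main} comes from a general estimate. Let $\cT_\rho(L)$ be the $\rho$-neighborhood of a line $L\subset\R^n$. We call $\nu$ \emph{$\tau$-diffuse} if
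\begin{equation}\label{eq:diffuse}
\nu\big(B(x,r)\cap\cT_\rho(L)\big)\lesssim(\rho/r)^\tau\,\nu(B(x,2r))
\end{equation}
for all $x\in\R^n$, all lines $L$, and all $0<\rho\le r\le1$. This is a version, for lines, of the absolute decay condition of Kleinbock, Lindenstrauss and Weiss \cite{KLW04}.

\begin{theorem}\label{thm:diffuse}
Suppose that $\nu$ has dimension $\alpha$ and is $\tau$-diffuse, where $0\le\tau\le\min\{\alpha,n-1\}$. Let $\mu$ be a copy of $\nu$ in $M$. For $2\le p\le\infty$ and $\la\ge1$,
\[
\|\one_{[\la,\la+1]}(P)\|_{L^2(M)\to L^p(\mu)}\lesssim_\e\la^{\gamma+\e},\qquad
\gamma=\max\{\tfrac{n-1}4+\tfrac{n-1-2\tau}{2p},\ \tfrac{n-1}2-\tfrac\alpha p\}.
\]
\end{theorem}

To prove it, we use a positive commutator to compare the mass of a quasimode near $\supp\mu$ at two scales whose ratio is a large constant. We repeat the comparison down to the wavelength, and then interpolate as Tomas does in \cite{Tom75}. In Euclidean space, weighted $L^2$ estimates are iterated over scales in a similar way in the work of Liu \cite{Liu26} and Gan--Liu--Wu \cite{GLW26} on distance sets. The input from fractal geometry is the projection theorem of Shmerkin \cite{Shm19} and Corso--Shmerkin \cite{CS24}.

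Theorem~\ref{thm:diffuse} also applies to self-similar measures with arbitrary rotations, ratios and overlaps. Let $\tau(\nu)$ be the supremum of those $t\ge 0$ for which every orthogonal projection of $\nu$ onto a hyperplane has dimension $t$. The constant is allowed to depend on the hyperplane.

\begin{corollary}\label{cor:all}
Let $\nu$ be any self-similar measure on $\R^n$. Every copy $\mu$ of $\nu$ satisfies
\[
\|e_\la\|_{L^2(\mu)}\lesssim_\e\la^{(n-1-\tau(\nu))/2+\e}.
\]
There is a copy in $S^n$ for which each eigenspace contains an $e_\la$ with $\|e_\la\|_{L^2(\mu)}\gtrsim\la^{(n-1-\tau(\nu))/4}$. Hence the bound $O_\e(\la^\e)$ holds for all copies of $\nu$ if and only if $\tau(\nu)=n-1$.
\end{corollary}

For projections of non-homogeneous self-similar measures, see Shmerkin--Usuki \cite{SU26}. We do not determine the exact exponent when $\tau(\nu)<\min\{\alpha,n-1\}$, as in the example with $\theta=0$. We also do not decide when the factor $\la^\e$ in \eqref{eq:main} can be removed.

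\subsection{A quantum ergodic restriction theorem}
Let $\{e_j\}$ be an orthonormal basis of $L^2(M)$ with $Pe_j=\la_je_j$. We say that it \emph{equidistributes with respect to} a finite measure $\mu$ if, for every $f\in C(M)$,
\begin{equation}\label{eq:equi}
\sum_{\la_j\le\la}\Big|\int f|e_j|^2\,d\mu-\frac1{\Vol(M)}\int f\,d\mu\Big|^2=o(\la^n).
\end{equation}
By Weyl's law and a diagonal argument, $|e_j|^2\mu$ then converges weakly to $\mu/\Vol(M)$ along a subsequence of density one. If the geodesic flow is ergodic, \eqref{eq:equi} holds for the volume measure \cite{Shn74,Zel87,CdV85}. Toth--Zelditch \cite{TZ13} and Dyatlov--Zworski \cite{DZ13} obtained equidistribution on smooth hypersurfaces that satisfy an asymmetry condition. Hezari--Rivi\`ere \cite{HR18} treated measures with Fourier decay on flat tori. Above dimension $n-1$ neither kind of hypothesis is needed.

\begin{theorem}\label{thm:qer}
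Suppose that $\{e_j\}$ equidistributes with respect to the volume measure. Then it equidistributes with respect to every probability measure $\mu$ on $M$ such that
\begin{equation}\label{eq:energy}
\iint d_g(x,y)^{1-n}\,d\mu(x)\,d\mu(y)<\infty .
\end{equation}
This includes every measure of dimension $\alpha>n-1$.
\end{theorem}

The threshold $n-1$ cannot be lowered. If $M$ has ergodic geodesic flow and a reflection symmetry, choose a basis of even and odd eigenfunctions. The odd ones have density $1/2$ and vanish on the fixed hypersurface.

For the measures of Theorem~\ref{thm:main} with $\alpha>n-1$, on a manifold with ergodic geodesic flow, the two theorems complement each other. All eigenfunctions have $L^2(\mu)$ norm $O_\e(\la^\e)$, and this norm tends to $\Vol(M)^{-1/2}$ along a subsequence of density one.

Section~\ref{sec:aux} collects bounds for the wave kernel and transfers \eqref{eq:diffuse} to $M$. Section~\ref{sec:ss} shows that self-similar measures are diffuse. The weighted $L^2$ estimate is proved in Section~\ref{sec:weighted}, and Section~\ref{sec:proof} deduces the $L^p$ bounds and their sharpness. Section~\ref{sec:qer} contains the proof of Theorem~\ref{thm:qer}.

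\subsection{Notation}
Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $M$, $\nu$, $\Phi$, $p$ and fixed cutoff functions. Further dependence is shown by subscripts. Balls and neighborhoods are closed. We write $dx$ for the volume measure and $\widehat f(\sigma)=\int f(t)e^{-it\sigma}dt$. After multiplying $g$ by a constant, we may assume that the injectivity radius of $M$ exceeds $10$.

\section{Kernel bounds and auxiliary estimates}\label{sec:aux}

\subsection{The wave kernel}
Fix a nonnegative $\psi\in C_c^\infty((\frac12,4))$ equal to $1$ on $[1,2]$. Fix also a real even $\zeta\in C_c^\infty((-1,1))$ with $\widehat\zeta\ge0$ on $\R$ and $\widehat\zeta\ge1$ on $[-1,1]$. Let $W_\la(t,x,y)$ be the kernel of $\psi(P/\la)e^{itP}$, and put
\[
G_\la(x,y)=\la^{-n}\int\zeta(t)|W_\la(t,x,y)|^2\,dt .
\]

\begin{lemma}\label{lem:kernel}
Write $d=d_g(x,y)$. For $|t|\le1$, $\la\ge1$ and every $N$,
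\begin{equation}\label{eq:wave}
|W_\la(t,x,y)|\lesssim_N\la^n(1+\la d+\la|t|)^{-\frac{n-1}2}\big(1+\la\big||t|-d\big|\big)^{-N}.
\end{equation}
Moreover $|G_\la(x,y)|\lesssim d^{1-n}$, and as $\la\to\infty$ the functions $G_\la$ converge pointwise on $\{x\ne y\}$ to a function $G$ that is continuous there.
\end{lemma}

\begin{proof}
We use the following standard consequence of the Hadamard parametrix; see \cite[Chapters 2 and 3]{Sog14}. For $|t|\le1$ and any $N$,
\[
W_\la(t,x,y)=\int_{\R^n}e^{i(d\xi_1+t|\xi|)}
\Big(a_0(x,y)\psi(|\xi|/\la)+\la^{-1}b_\la(t,x,y,|\xi|/\la)\Big)d\xi+O_N(\la^{-N}).
\]
Here $a_0$ is smooth, and the functions $b_\la(t,x,y,\cdot)$ are supported in $[\frac12,4]$ and uniformly bounded in every $C^k$.

Pass to polar coordinates in $\xi$. For $z\ge\frac12$ we have
\[
\int_{S^{n-1}}e^{iz\theta_1}d\theta=\sum_\pm e^{\pm iz}\big(c_\pm z^{-\frac{n-1}2}+r_\pm(z)\big),
\]
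where $c_\pm$ are constants and $r_\pm$ are symbols of order $-\frac{n+1}2$. When $\la d\ge1$ we insert this formula, and when $\la d<1$ we treat the spherical integral as part of the amplitude. Integration by parts in the radial variable gives
\[
|W_\la|\lesssim_N\la^n(1+\la d)^{-\frac{n-1}2}\big(1+\la\big||t|-d\big|\big)^{-N}.
\]
This implies \eqref{eq:wave}, since $1+\la|t|\le(1+\la d)(1+\la||t|-d|)$. Squaring and integrating in $t$, we obtain the bound for $G_\la$.

Now fix $x\ne y$, and let $F(s)=\int e^{is\sigma}\psi(\sigma)\sigma^{\frac{n-1}2}d\sigma$, a Schwartz function. The same computation yields
\[
W_\la=\la^{\frac{n+1}2}a_0(x,y)\,d^{-\frac{n-1}2}\sum_\pm c_\pm F(\la(t\pm d))
+O_{d,N}\Big(\la^{\frac{n-1}2}\big(1+\la\big||t|-d\big|\big)^{-N}\Big).
\]
The two main terms concentrate at the distinct times $t=\mp d$. Therefore
\[
G_\la(x,y)\longrightarrow(|c_+|^2+|c_-|^2)\,\|F\|_2^2\,|a_0(x,y)|^2\,\zeta(d)\,d^{1-n}.\qedhere
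\]
\end{proof}

\subsection{Tubes in normal coordinates}

\begin{lemma}\label{lem:tubes}
Let $\mu$ be a copy of a $\tau$-diffuse measure $\nu$. There is a constant $A\ge2$ with the following property. For every $K\ge10$ and all $s>0$ that are small enough in terms of $K$,
\[
\mu\big(\{\exp_{x_0}(sy):\ |y|\le2,\ y\in\cT_{3/K}(L)\}\big)\le AK^{-\tau}\mu(B(x_0,As))
\]
for every $x_0\in M$ and every line $L\subset T_{x_0}M$.
\end{lemma}

\begin{proof}
We may assume that $B(x_0,2s)$ meets $\supp\mu$. Let $\Lambda\ge1$ bound the derivatives of $\Phi$ and $\Phi^{-1}$ on compact neighborhoods of $\supp\nu$ and $\supp\mu$. Put $z_0=\Phi^{-1}(x_0)$. Uniformly in $x_0$ and $|y|\le2$,
\[
\Phi^{-1}(\exp_{x_0}(sy))=z_0+sDy+o(s),
\]
where $D$ is invertible and $\|D\|\le\Lambda$. For small $s$ the error is at most $\Lambda s/K$. Then $\Phi^{-1}$ maps the set in question into $B(z_0,3\Lambda s)\cap\cT_{4\Lambda s/K}(z_0+sDL)$. By \eqref{eq:diffuse}, its measure is
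\[
\lesssim K^{-\tau}\nu(B(z_0,6\Lambda s))\le K^{-\tau}\mu(B(x_0,6\Lambda^2s)).\qedhere
\]
\end{proof}

\section{Self-similar measures}\label{sec:ss}

\subsection{Dimensions of projections}
For $q>1$, the $L^q$ dimension of a compactly supported probability measure $\eta$ on a Euclidean space is
\[
\dim(\eta,q)=\liminf_{k\to\infty}\frac{-\log_2\sum_Q\eta(Q)^q}{(q-1)k},
\]
where $Q$ runs over the dyadic cubes of side $2^{-k}$. The next result is \cite[Theorem 1.11]{CS24}. In the plane, under the open set condition, the statement about projections to lines is \cite[Theorem 8.2]{Shm19}.

\begin{theorem}[\cite{Shm19,CS24}]\label{thm:cs}
Let $\nu$ be a homogeneous self-similar measure satisfying {\rm(H1)} and {\rm(H2)}. For every $q>1$ and every orthogonal projection $\pi$ of rank $l\in\{1,\dots,n\}$,
\[
\dim(\pi_*\nu,q)=\min\Big\{l,\ \frac{\log\sum_i\omega_i^q}{(q-1)\log c}\Big\}.
\]
\end{theorem}

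Since $\sum_i\omega_i^q\le(\max_i\omega_i)^{q-1}$, the right side is at least $\min\{l,\alpha\}$, with $\alpha$ as in \eqref{eq:alpha}. Bounding a single term of $\sum_Q\eta(Q)^q$ by the whole sum, we see that if $\dim(\eta,q)>t$, then $\eta$ has dimension $(1-1/q)t$. We take $l=n$ and $l=n-1$, and let $q\to\infty$. Thus, under (H1) and (H2),
\begin{equation}\label{eq:ssdim}
\nu\text{ has dimension }\alpha'\text{ for every }0\le\alpha'<\alpha,\qquad\text{and}\qquad\tau(\nu)\ge\min\{\alpha,n-1\}.
\end{equation}

\subsection{Uniformity in the direction and the scale}
For a unit vector $v$, let $m(v,\rho)$ be the supremum of $\nu(\cT_\rho(L))$ over the lines $L$ parallel to $v$. Let $m(\rho)=\sup_vm(v,\rho)$. The next lemma rests on the submultiplicativity that also underlies \cite{Shm19,CS24}.

\begin{lemma}\label{lem:ssdiffuse}
Every self-similar measure $\nu$ is $\tau$-diffuse for all $0\le\tau<\tau(\nu)$. Moreover, $m(\rho)\gtrsim\rho^{\tau(\nu)}$ for $0<\rho\le1$.
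\end{lemma}

\begin{proof}
We prove \eqref{eq:diffuse} for all $0<\rho\le r<\infty$. We may therefore rescale so that $S=\supp\nu$ has diameter at most $1$. Let $c_0$ be the least contraction ratio of the maps $f_i$.

For $0<r<1$, iterate the relation $\nu=\sum\omega_i(f_i)_*\nu$, stopping each word as soon as its ratio is at most $r$. This gives $\nu=\sum_w\omega_w(f_w)_*\nu$, where each $f_w$ has ratio in $(c_0r,r]$. Each measure $(f_w)_*\nu$ gives mass at most $m(\rho/(c_0r))$ to $\cT_\rho(L)$. If $f_w(S)$ meets a set $E$, then it lies in the $r$-neighborhood $E_r$ of $E$. Hence, for every Borel set $E\subset\cT_\rho(L)$,
\begin{equation}\label{eq:cyl}
\nu(E)\le\nu(E_r)\,m\big(\rho/(c_0r)\big).
\end{equation}
Taking $E=\cT_\rho(L)$, we find that
\begin{equation}\label{eq:submult}
m(v,\rho)\le m(v,2r)\,m\big(\rho/(c_0r)\big),\qquad 0<\rho\le r<1.
\end{equation}

Let $0\le\tau<\tau(\nu)$. For each $v$ we have $m(v,r)=o(r^\tau)$ as $r\to0$, so there is $r_v<1$ with $m(v,3r_v)\le(c_0r_v)^\tau$. Because $S$ is bounded, $m(v',2r_v)\le m(v,3r_v)$ for all $v'$ near $v$. By compactness of the sphere there is a finite set $\mathcal R\subset(0,1)$ such that every $v$ satisfies $m(v,2r)\le(c_0r)^\tau$ for some $r\in\mathcal R$.

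Put $r_*=\min\mathcal R$ and $H(\rho)=\rho^{-\tau}m(\rho)$. By \eqref{eq:submult},
\[
H(\rho)\le\max_{r\in\mathcal R}H\big(\rho/(c_0r)\big)\quad\text{for }\rho\le r_*,
\]
while $H(\rho)\le r_*^{-\tau}$ for $\rho>r_*$. Starting from any $\rho$, finitely many applications of the first inequality bring us to the range of the second. Thus $m(\rho)\lesssim\rho^\tau$ for all $\rho>0$. For $r<1$, \eqref{eq:diffuse} now follows from \eqref{eq:cyl} with $E=B(x,r)\cap\cT_\rho(L)$. For $r\ge1$ we have $\nu(B(x,2r))=1$ whenever $B(x,r)$ meets $S$, so the bound for $m$ gives \eqref{eq:diffuse} with a constant $O(r^\tau)$. This suffices, since only a bounded range of $r$ is needed after the rescaling.

Finally, fix $r<1$ and write $m(2r)=(c_0r)^t$. The argument above, with $\mathcal R=\{r\}$, gives $m(\rho)\lesssim_r\rho^t$. Hence $t\le\tau(\nu)$, that is, $m(2r)\ge(c_0r)^{\tau(\nu)}$.
\end{proof}

\section{Weighted estimates between two scales}\label{sec:weighted}

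\subsection{A commutator estimate}
For a nonnegative function $\varphi$ on $\R^n$, let $X(\varphi)$ be the supremum of its integrals over lines. We identify each tangent space of $M$ isometrically with $\R^n$. The following lemma is an instance of the classical positive commutator method. What matters for us is that $C_1$ does not depend on the family $\mathcal F$.

\begin{lemma}\label{lem:commutator}
There is a constant $C_1$, depending only on $M$, with the following property. Let $\mathcal F$ be a family of nonnegative smooth functions supported in $B(0,2)\subset\R^n$ that is bounded in every $C^k$. Then there is $\kappa>0$ such that
\[
\int_{B(x_0,2s)}\varphi\big(s^{-1}\exp_{x_0}^{-1}x\big)|u|^2\,dx
\le C_1\big(X(\varphi)+1\big)\int_{B(x_0,4s)}\Big(|u|^2+\big|\tfrac s\la(\Delta_g+\la^2)u\big|^2\Big)dx
\]
whenever $\varphi\in\mathcal F$, $x_0\in M$, $u\in C^\infty(M)$, $0<s\le\kappa$ and $\la s\ge1/\kappa$.
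\end{lemma}

\begin{proof}
Set $h=(\la s)^{-1}$ and use the coordinates $x=\exp_{x_0}(sy)$. In these coordinates the metric $g_s=s^{-2}g$ differs from the Euclidean one by $O(s)$ in each $C^k(B(0,5))$. We change it outside $B(0,4)$ so that it is Euclidean outside $B(0,5)$ and keeps this property. Let $J=(\det g_s)^{1/2}$, and put
\[
v(y)=J^{1/2}u(\exp_{x_0}(sy)),\qquad Q=J^{1/2}(-h^2\Delta_{g_s}-1)J^{-1/2}.
\]
The operator $Q$ is symmetric on $L^2(\R^n,dy)$. Up to a multiplication operator of size $O(h^2)$, it is the semiclassical Weyl quantization $q^w$ of $q(y,\xi)=|\xi|_{g_s}^2-1$. We have to prove that
\[
\int\varphi|v|^2dy\le C_1(X(\varphi)+1)\,\mathcal E^2,\qquad
\mathcal E^2=\int_{B(0,4)}\big(|v|^2+h^{-2}|Qv|^2\big)dy .
\]

Fix a smooth $0\le\chi\le1$ that is supported in $B(0,3)$ and equals $1$ on $B(0,2)$. Caccioppoli's inequality gives $\|h\nabla v\|_{L^2(B(0,3))}\lesssim\mathcal E$, so $\|[Q,\chi]v\|_2\lesssim h\mathcal E$. Thus $v_1=\chi v$ satisfies
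\begin{equation}\label{eq:quasi}
\|v_1\|_2+h^{-1}\|Qv_1\|_2\lesssim\mathcal E .
\end{equation}
Fix a smooth $0\le\beta\le1$ that is supported in $\{\frac12\le|\xi|\le2\}$ and equals $1$ near the unit sphere. For small $s$, the symbol $q$ is uniformly elliptic on the support of $1-\beta$. Therefore
\begin{equation}\label{eq:elliptic}
\|(1-\beta(hD))v_1\|_2\lesssim\|Qv_1\|_2+h\|v_1\|_2\lesssim h\mathcal E .
\end{equation}

Define
\[
a(y,\xi)=\chi(y)\beta(\xi)\int_0^\infty\varphi(y-t\xi)\,dt,\qquad
b(y,\xi)=(\xi\cdot\nabla\chi(y))\,\beta(\xi)\int_0^\infty\varphi(y-t\xi)\,dt .
\]
As $\varphi$ ranges over $\mathcal F$, these symbols stay in a bounded subset of $C_c^\infty(\R^{2n})$. They satisfy $|a|+|b|\lesssim X(\varphi)$, so by \cite[Theorem 5.1]{Zwo12},
\begin{equation}\label{eq:opnorm}
\|a^w\|+\|b^w\|\lesssim X(\varphi)+O_{\mathcal F}(h^{1/2}).
\end{equation}
Since $\xi\cdot\nabla_ya=\varphi\beta+b$, the Poisson bracket $\{q,a\}$ equals $2\varphi\beta+2b+O_{\mathcal F}(s)$ in $C_c^\infty(\R^{2n})$. The composition formula \cite[Chapter 4]{Zwo12} then gives
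\[
\tfrac ih[Q,a^w]=2\varphi\,\beta(hD)+2b^w+O_{\mathcal F}(s+h)
\]
in operator norm. Apply this identity to $v_1$ and pair with $v_1$. By the symmetry of $Q$, the left side contributes at most $2h^{-1}\|a^w\|\,\|Qv_1\|_2\|v_1\|_2$. Using \eqref{eq:quasi}--\eqref{eq:opnorm} and the fact that $v_1=v$ on $\supp\varphi$, we arrive at
\[
\int\varphi|v|^2dy\lesssim\big(X(\varphi)+O_{\mathcal F}(s+h^{1/2})\big)\mathcal E^2 .
\]
The last error term is at most $1$ once $\kappa$ is small.
\end{proof}

\subsection{Iteration}
Let $\mu$, $\alpha$ and $\tau$ be as in Theorem~\ref{thm:diffuse}. Fix $\la\ge1$ and $\la^{-1}\le r\le1$, and let $V$ be the range of $\one_{[\la,\la+1/r]}(P)$. For $s>0$ define
\[
w_s(x)=s^{-n}\mu(B(x,s)),\qquad
D(s)=\sup\Big\{\int_Mw_s|u|^2dx:\ u\in V,\ \|u\|_2\le1\Big\}.
\]
None of the constants below depend on $\la$ or $r$.

\begin{lemma}\label{lem:step}
There is a constant $C_0$ such that, for every sufficiently large $R$, there is $\kappa\in(0,1)$ with
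\[
D(s/R)\le C_0R^{n-1-\tau}D(s)\qquad\text{whenever}\quad(\kappa\la)^{-1}\le s\le\kappa r .
\]
\end{lemma}

\begin{proof}
Let $K\ge10$, and let $A$ be the constant of Lemma~\ref{lem:tubes}. Suppose that $s\le r$, and that $s$ and $(\la s)^{-1}$ are small in terms of $K$. We claim that
\begin{equation}\label{eq:step}
D(s/K)\le C_0K^{n-1-\tau}D((A+4)s),
\end{equation}
with $C_0$ independent of $K$. Since $\tau\le n-1$, the lemma follows by putting $R=(A+4)K$ and renaming $(A+4)s$ as $s$.

Let $\{x_i\}$ be a maximal $s$-separated subset of $M$. The balls $B(x_i,s)$ cover $M$, and the balls $B(x_i,4s)$ have bounded overlap. Put $m_i=\mu(B(x_i,As))$. If $m_i=0$, then $w_{s/K}$ vanishes on $B(x_i,s)$, and we discard this index. Otherwise let $\nu_i$ be the image of $m_i^{-1}\mu|_{B(x_i,3s/2)}$ under $x\mapsto s^{-1}\exp_{x_i}^{-1}x$. It has mass at most $1$.

Fix a smooth $\theta\ge0$ that is supported in $B(0,3)$ and equals $1$ on $B(0,2)$, and set
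\[
\varphi_i(y)=K^n\int\theta(K(y-z))\,d\nu_i(z).
\]
These functions are supported in $B(0,2)$, and $\|\varphi_i\|_{C^k}\lesssim_kK^{n+k}$. So they belong to a family $\mathcal F$ as in Lemma~\ref{lem:commutator} that depends only on $K$. By Lemma~\ref{lem:tubes},
\[
X(\varphi_i)\lesssim K^{n-1}\sup_L\nu_i(\cT_{3/K}(L))\lesssim K^{n-1-\tau}.
\]
If $x=\exp_{x_i}(sy)$ with $|y|\le1$, then $B(x,s/K)$ lies in $B(x_i,3s/2)$ and corresponds to a subset of $B(y,2/K)$. Hence $w_{s/K}(x)\le s^{-n}m_i\varphi_i(y)$. On the other hand, $s^{-n}m_i\lesssim w_{(A+4)s}$ on $B(x_i,4s)$.

Let $u\in V$ with $\|u\|_2\le1$, and put $u'=\frac s\la(\Delta_g+\la^2)u$. Lemma~\ref{lem:commutator} now gives
\[
\int_{B(x_i,s)}w_{s/K}|u|^2dx\lesssim K^{n-1-\tau}\int_{B(x_i,4s)}w_{(A+4)s}\big(|u|^2+|u'|^2\big)dx .
\]
The function $u'$ again lies in $V$, and $\|u'\|_2\le\frac s{\la r}(2\la+\frac1r)\le3$. Summing over $i$ proves \eqref{eq:step}.
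\end{proof}

\begin{proposition}\label{prop:L2}
For $\la\ge1$, $\la^{-1}\le r\le1$ and $\e>0$,
\[
\|\one_{[\la,\la+1/r]}(P)\|_{L^2(M)\to L^2(\mu)}^2\lesssim_\e r^{\alpha-n}(\la r)^{n-1-\tau+\e}.
\]
\end{proposition}

\begin{proof}
Choose $R$ in Lemma~\ref{lem:step} so large that $C_0\le R^\e$, and let $\kappa$ be the corresponding constant. Put $s_k=\kappa rR^{-k}$, and let $k\ge0$ be the first index with $s_k<(\kappa\la)^{-1}$. Then $s_k\sim_\e\la^{-1}$ and $R^k\sim_\e\la r$. Since $\mu$ has dimension $\alpha$, we have $D(s_0)\le\sup w_{s_0}\lesssim_\e r^{\alpha-n}$. Applying Lemma~\ref{lem:step} $k$ times, we get
\[
D(s_k)\le R^{k(n-1-\tau+\e)}D(s_0)\lesssim_\e r^{\alpha-n}(\la r)^{n-1-\tau+\e}.
\]

It remains to replace the weight at the scale of the wavelength by the measure, a step that also appears in \cite{GMX24,HH25}. Write $s=s_k$. Interior elliptic estimates and Sobolev embedding give
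\[
|u(x)|^2\lesssim s^{-n}\sum_{j=0}^n\int_{B(x,s)}|(s^2\Delta_g)^ju(y)|^2\,dy .
\]
If $u\in V$, then each $(s^2\Delta_g)^ju$ lies in $V$ and has norm $O_\e(\|u\|_2)$. We integrate in $x$ against $\mu$ and use Fubini's theorem. The result is $\int|u|^2d\mu\lesssim_\e D(s)\|u\|_2^2$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:diffuse}}\label{sec:proof}

\subsection{Upper bounds}
We start with Theorem~\ref{thm:diffuse}, and may assume that $\la\ge4$. Consider
\[
T=\psi(P/\la)\,\widehat\zeta(\la-P)=\int\zeta(t)e^{-it\la}\,\psi(P/\la)e^{itP}\,dt .
\]
Our choice of $\psi$ and $\zeta$ gives $T\ge\one_{[\la,\la+1]}(P)$. We let an operator with a smooth kernel act on a function $F$ on $\supp\mu$ by applying it to the measure $F\mu$. By duality, it is enough to show that
\begin{equation}\label{eq:TT}
\|T\|_{L^{p'}(\mu)\to L^p(\mu)}\lesssim_\e\la^{2\gamma+2\e}.
\end{equation}

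Let $r_j=2^{-j}$, and choose $j_0$ with $2/\la\le r_{j_0}<4/\la$. A dyadic partition of unity gives $\zeta=\sum_{j=0}^{j_0}\zeta_j$ with $|\zeta_j^{(k)}|\lesssim_kr_j^{-k}$. Here $\zeta_j$ is supported in $\{r_j/4\le|t|\le r_j\}$ for $j<j_0$, and $\zeta_{j_0}$ is supported in $\{|t|\le r_{j_0}\}$. Define $T_j$ like $T$, with $\zeta_j$ in place of $\zeta$. Integrating \eqref{eq:wave} in $t$, we obtain
\begin{equation}\label{eq:L1}
\|T_j\|_{L^1(\mu)\to L^\infty(\mu)}\lesssim\la^{n-1}(\la r_j)^{-\frac{n-1}2}.
\end{equation}

Next, $T_j=m_j(P)$, where $m_j$ is supported in $[\la/2,4\la]$ and $|m_j(\sigma)|\lesssim r_j(1+r_j|\sigma-\la|)^{-2}$. Cover $[\la/2,4\la]$ by disjoint intervals $I$ of length $1/r_j$ with left endpoints in $[\la/2,4\la]$. Proposition~\ref{prop:L2} applies to each of them, because $r_j\ge2/\la$. Hence
\begin{equation}\label{eq:L2}
\begin{aligned}
\|T_j\|_{L^2(\mu)\to L^2(\mu)}
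&\le\sum_I\sup_I|m_j|\ \|\one_I(P)\|^2_{L^2(M)\to L^2(\mu)}\\
&\lesssim_\e r_j^{\alpha-n+1}(\la r_j)^{n-1-\tau+\e}
=\la^{n-1-\alpha}(\la r_j)^{\alpha-\tau+\e}.
\end{aligned}
\end{equation}
The Riesz--Thorin theorem, applied to \eqref{eq:L1} and \eqref{eq:L2}, yields
\[
\|T_j\|_{L^{p'}(\mu)\to L^p(\mu)}\lesssim_\e\la^{n-1-\frac{2\alpha}p+\e}\,(\la r_j)^{\frac{2\alpha-2\tau+n-1}p-\frac{n-1}2}.
\]
As $1\le\la r_j\le\la$, the right side is at most
\[
\la^\e\max\Big\{\la^{n-1-\frac{2\alpha}p},\ \la^{\frac{n-1}2+\frac{n-1-2\tau}p}\Big\}=\la^{2\gamma+\e}.
\]
There are $O(\log\la)$ values of $j$, so \eqref{eq:TT} follows. This proves Theorem~\ref{thm:diffuse}.

Now let $\nu$ be as in Theorem~\ref{thm:main}, and put $\tau_0=\min\{\alpha,n-1\}$. By \eqref{eq:ssdim} and Lemma~\ref{lem:ssdiffuse}, for every small $\e>0$ the measure $\nu$ has dimension $\alpha-\e$ and is $(\tau_0-\e)$-diffuse. So Theorem~\ref{thm:diffuse} holds for $\mu$ with
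\[
\gamma=\max\{\tfrac{n-1}4+\tfrac{n-1-2\tau_0}{2p},\ \tfrac{n-1}2-\tfrac\alpha p\}.
\]
If $\alpha\ge n-1$, this is $\delta(\alpha,p)$. If $\alpha<n-1$, then both $\gamma$ and $\delta(\alpha,p)$ equal $\frac{n-1}2-\frac\alpha p$, since $p\ge2$. This proves \eqref{eq:main}.

For the upper bound in Corollary~\ref{cor:all}, note that every measure is $0$-diffuse and that a $\tau$-diffuse measure has dimension $\tau$. The bound then follows from Lemma~\ref{lem:ssdiffuse} and Theorem~\ref{thm:diffuse} with $p=2$ and $\alpha=\tau$.

\subsection{Sharpness}
Let $M=S^n$, and let $\la^2$ be an eigenvalue of $-\Delta_g$. We use two standard families of normalized spherical harmonics; see \cite{Sog88,BGT07}. For each point there is a zonal harmonic of modulus $\gtrsim\la^{(n-1)/2}$ on a ball of radius $\sim\la^{-1}$ about that point. For each great circle there is a highest weight harmonic of modulus $\gtrsim\la^{(n-1)/4}$ on the neighborhood of radius $\sim\la^{-1/2}$ of that circle.

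Let $\nu$ be as in Theorem~\ref{thm:main}. For each small $\rho$ there is a ball of radius $\rho$ with $\mu$-measure $\gtrsim\rho^\alpha$. If $\alpha=n$, this follows from the pigeonhole principle. If $\alpha<n$, choose $i$ with $\omega_i$ maximal; then $f_i^k(\supp\nu)$ has diameter $O(c^k)$ and measure at least $\omega_i^k=c^{k\alpha}$. Taking $\rho\sim\la^{-1}$, we find a zonal harmonic with
\[
\|e_\la\|_{L^p(\mu)}\gtrsim\la^{\frac{n-1}2-\frac\alpha p}.
\]
This settles the case $p=\infty$. For $p<\infty$, let $Y$ be a highest weight harmonic and average over rotations:
\[
\int_{\mathrm{SO}(n+1)}\|Y\circ U\|^p_{L^p(\mu)}\,dU=\frac1{\Vol(S^n)}\int_{S^n}|Y|^pdx\gtrsim\la^{\frac{p(n-1)}4-\frac{n-1}2}.
\]
Hence some rotation of $Y$ has $L^p(\mu)$ norm $\gtrsim\la^{\frac{n-1}2(\frac12-\frac1p)}$. This completes the proof of Theorem~\ref{thm:main}.

For the lower bound in Corollary~\ref{cor:all}, take $\Phi(x)=(x,1)/\sqrt{1+|x|^2}$. This map is Lipschitz and sends lines into great circles. By Lemma~\ref{lem:ssdiffuse}, some great circle has a neighborhood of radius $\sim\la^{-1/2}$ with $\mu$-measure $\gtrsim\la^{-\tau(\nu)/2}$. The highest weight harmonic along this circle satisfies $\|e_\la\|^2_{L^2(\mu)}\gtrsim\la^{(n-1-\tau(\nu))/2}$, as required.

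\section{Proof of Theorem~\ref{thm:qer}}\label{sec:qer}

Let $\sigma$ be a finite real signed measure such that $|\sigma|$ satisfies \eqref{eq:energy}. We have $W_\la(t,x,y)=\sum_j\psi(\la_j/\la)e^{it\la_j}e_j(x)\overline{e_j(y)}$, and so
\[
\iint G_\la\,d\sigma\,d\sigma=\la^{-n}\sum_{j,k}\psi(\la_j/\la)\psi(\la_k/\la)\,\widehat\zeta(\la_j-\la_k)\Big|\int e_j\overline{e_k}\,d\sigma\Big|^2 .
\]
Every term on the right is nonnegative. We keep those with $j=k$ and $\la\le\la_j\le2\la$. By \eqref{eq:energy}, the diagonal of $M\times M$ is a null set for $|\sigma|\times|\sigma|$. Lemma~\ref{lem:kernel} and dominated convergence therefore give
\begin{equation}\label{eq:variance}
\limsup_{\la\to\infty}\ \la^{-n}\sum_{\la\le\la_j\le2\la}\Big|\int|e_j|^2d\sigma\Big|^2\le\iint G\,d\sigma\,d\sigma .
\end{equation}

We may assume that the function $f$ in \eqref{eq:equi} is real. For small $\delta>0$, choose a continuous kernel $k_\delta\ge0$ on $M\times M$, supported in $\{d_g\le\delta\}$, with $k_\delta\lesssim\delta^{-n}$ and $\int k_\delta(z,x)\,dz=1$ for all $x$. Put
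\[
F_\delta(z)=\int k_\delta(z,x)f(x)\,d\mu(x),\qquad\sigma_\delta=f\mu-F_\delta\,dz .
\]
Then $F_\delta$ is continuous, $\int F_\delta\,dz=\int f\,d\mu$, and $|\sigma_\delta|$ satisfies \eqref{eq:energy}. We claim that
\begin{equation}\label{eq:mollify}
\iint G\,d\sigma_\delta\,d\sigma_\delta\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}

Let $\mathcal A_1$ and $\mathcal A_2$ denote averaging against $k_\delta$ in the first and in the second variable. Thus $\mathcal A_1G(x,y)=\int k_\delta(z,x)G(z,y)\,dz$. By Fubini's theorem, the integral in \eqref{eq:mollify} equals
\[
\iint\big[(1-\mathcal A_1)(1-\mathcal A_2)G\big](x,y)\,f(x)f(y)\,d\mu(x)\,d\mu(y).
\]
The integrand tends to $0$ for $x\ne y$, because $G$ is continuous there. Considering the cases $d_g(x,y)\ge2\delta$ and $d_g(x,y)<2\delta$ separately, we see that
\[
\delta^{-n}\int_{B(x,\delta)}d_g(z,y)^{1-n}\,dz\lesssim d_g(x,y)^{1-n}.
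\]
So the integrand is $O_f(d_g(x,y)^{1-n})$ uniformly in $\delta$, and \eqref{eq:mollify} follows from \eqref{eq:energy} by dominated convergence.

Finally, write
\[
\int f|e_j|^2d\mu-\frac{\int f\,d\mu}{\Vol(M)}
=\int|e_j|^2d\sigma_\delta+\Big(\int F_\delta|e_j|^2dz-\frac{\int F_\delta\,dz}{\Vol(M)}\Big).
\]
For fixed $\delta$, the squares of the terms in parentheses have sum $o(\la^n)$ over $\la_j\le2\la$, by hypothesis. We bound the first term by \eqref{eq:variance} and then let $\delta\to0$, using \eqref{eq:mollify}. This shows that the part of the sum in \eqref{eq:equi} with $\la\le\la_j\le2\la$ is $o(\la^n)$. Summing over dyadic values of $\la$ completes the proof.

\end{document}
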